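\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Topology of pullback attractors for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pullback attractors of the space periodic 2D Navier-Stokes equations (NSE) with translation bounded forces are, up to homeomorphism, exactly the finite-dimensional compacta of trivial shape. Each such compactum is produced by a smooth force whose derivatives are bounded in terms of its dimension alone. If the force may grow in the past, however slowly, the restriction on the dimension disappears, and the same characterization then holds for the set of complete Leray-Hopf solutions of the 3D NSE. Moreover, the weak global attractor of the autonomous 3D NSE has trivial shape. The construction rests on a study of the closure of the semigroup generated by one compact family of solution maps.
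\end{abstract}

\maketitle

\section{Introduction}

The topology of global attractors is usually described in the language of shape theory. The global attractor of a semiflow in a Banach space has trivial shape \cite{KR00}, which means that all its maps into polyhedra are homotopic to constants. It may still fail to be locally connected or path connected. In fact, every finite-dimensional compactum of trivial shape is the global attractor of a flow in some Euclidean space (see Garay \cite{Ga91} and G\"unther and Segal \cite{GS93}). These flows are built to fit the set. In this paper we solve the corresponding realization problem for the nonautonomous Navier-Stokes equations (NSE), where the equation, the domain and the viscosity are fixed and only the force can be chosen.

For a time-dependent force the long time behavior is described by the kernel, that is, the set of complete bounded solutions. Its sections at fixed times form the pullback attractor. For the 2D NSE these objects were studied by Chepyzhov and Vishik \cite{CV02}, who estimated the dimension of the sections and showed that they reduce to points for small forces. Forces that grow in the past were treated in \cite{CLR06}. We are not aware of earlier results on which spaces occur as sections. Realization theorems for other equations, such as \cite{Po95,To22}, prescribe the dynamics on an invariant manifold and do not determine a whole attractor.

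Our main result (Theorem \ref{t:main}) states that \emph{a space is homeomorphic to a section of the pullback attractor of the periodic 2D NSE with a translation bounded force if and only if it is a finite-dimensional compactum of trivial shape}. For example, a force with bounded derivatives of all orders can have the pseudo-arc as its attractor, so that no two points of the attractor are joined by a path in it. When the force is allowed to grow as $t\to-\infty$, at any prescribed rate, all compacta of trivial shape occur, including the Hilbert cube.

For the 3D NSE one works with Leray-Hopf solutions and the weak topology. The weak global attractor was introduced by Foias and Temam \cite{FT87}, and its pullback version is studied in \cite{CK15}. Kloeden and Valero \cite{KV07} proved that the weak global attractor is connected, and the analogous fact for trajectory attractors can be found in \cite{Ze23}. We show that the weak global attractor has trivial shape, so that all of its reduced \v Cech cohomology vanishes. We also show that the kernels of the 3D NSE with tempered forces are exactly the compacta of trivial shape. No regularity or uniqueness of weak solutions is assumed.

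The main difficulty is the uniform bound on the force. A homeomorphism type is not stable under small perturbations, so the solution maps have to imitate an infinite sequence of prescribed nonlinear maps with errors that tend to zero. Approximate controllability by rapid oscillations achieves this only with forces that tend to infinity. We therefore use controllability only for the linearized equations and with a fixed error. All further accuracy comes from concatenating the resulting forces over long times.

Section \ref{s:shape} contains the topological tools. We represent a compactum of trivial shape as an inverse limit of cubes and give a variant of Brown's approximation theorem \cite{Br60}. Inverse limits were used to construct attractors by Barge and Martin \cite{BM90}.

In Section \ref{s:closure} we study the closure of the semigroup generated by a family of maps of a Hilbert space with a common fixed point. A long contraction, followed by one step and a long expansion, produces in the limit an arbitrary linear map in fixed nonlinear coordinates. One nondegenerate quadratic term then yields arbitrary continuous maps. Rescaled long compositions play a similar role in Turaev's work on universal maps \cite{Tu15}, and the last step is close to the argument of Kidger and Lyons \cite{KL20} for narrow neural networks.

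Section \ref{s:NSE} introduces the NSE and proves the necessary conditions. The homotopies there follow a weak solution up to a variable time and then switch to a regularized equation, as in the connectedness proofs of \cite{KV07,Ze23}.

Section \ref{s:linear} is devoted to the linearized equations, with the background flow as the control. We enlarge the set of controls by Lie brackets, a method that goes back to \cite{KJ87} for ordinary differential equations and was brought to the NSE in \cite{AS05}. The first brackets give the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS87}. The second ones, acting through the pressure, give operators of rank one.

In Section \ref{s:real} we obtain the quadratic term from a resonance in the Stokes spectrum, of the kind studied by Foias and Saut \cite{FS87}, and prove the main theorems. The forces that we construct are not periodic in time. This and other limits of the results are discussed in Section \ref{s:open}.

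\section{Compacta of trivial shape}\label{s:shape}

A compactum is a nonempty compact metrizable space, and dimension means covering dimension. We refer to \cite{MS82} for the standard facts used in this section.

\begin{definition}
A compactum has trivial shape if every continuous map from it into a compact polyhedron is homotopic to a constant.
\end{definition}

\begin{lemma}\label{l:criterion}
Let $K$ be a compactum in a metrizable space. If the inclusion of $K$ into each of its neighborhoods is homotopic to a constant, then $K$ has trivial shape.
\end{lemma}
\begin{proof}
Every map from $K$ into a compact polyhedron extends to a neighborhood of $K$.
\end{proof}

Given maps $g_j:Q_{j+1}\to Q_j$, $j\ge1$, we write $\varprojlim(Q_j,g_j)$ for the set of sequences $(x_j)$ with $x_j=g_j(x_{j+1})$, equipped with the product topology.

\begin{lemma}\label{l:cubes}
A compactum $K$ of trivial shape is homeomorphic to $\varprojlim(Q_j,g_j)$, where $Q_j\subset\R^{d_j}$ are cubes containing $0$, $2\le d_1\le d_2\le\cdots$, and the maps $g_j$ are continuous with $g_j(0)=0$. If $\dim K\le d$, one can take $d_j=2d+2$ for all $j$.
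\end{lemma}
\begin{proof}
By Freudenthal's theorem, $K$ is an inverse limit of compact polyhedra $P_j$ with $\dim P_j\le\dim K$. The projection $K\to P_j$ is null-homotopic, and hence so is the bonding map $P_k\to P_j$ for some $k>j$. After passing to a subsequence, all the maps $P_{j+1}\to P_j$ are null-homotopic. Embed $P_{j+1}$ in a cube $Q_j$, whose dimension can be chosen as stated. By Borsuk's homotopy extension theorem the bonding map extends to a map $Q_j\to P_j$. Let $g_j$ be the composition $Q_{j+1}\to P_{j+1}\subset Q_j$. The two interlaced sequences have the same limit. Finally, translate the cubes so that one point of the limit becomes $(0,0,\dots)$.
\end{proof}

Now let $\iota_j:Q_j\to V$ be continuous injections into a Banach space, and let $\epsilon_j>0$. Denote by $U_j(x)$ the closed ball of radius $\epsilon_j$ around $\iota_j(x)$, and put $U_j=\bigcup_{x\in Q_j}U_j(x)$.

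\begin{lemma}\label{l:ladder}
Let $G_j:U_{j+1}\to V$ be continuous. Assume that for all $i\le j$ and $x,x'\in Q_{j+1}$,
\begin{enumerate}
\item[(a)] $G_j(U_{j+1}(x))\subset U_j(g_j(x))$;
\item[(b)] $\operatorname{diam}G_i\cdots G_j(U_{j+1}(x))\le2^{-j}$;
\item[(c)] if $U_{j+1}(x)$ meets $U_{j+1}(x')$, then $|g_i\cdots g_j(x)-g_i\cdots g_j(x')|\le2^{-j}$.
\end{enumerate}
Then $\varprojlim(U_j,G_j)$ is homeomorphic to $\varprojlim(Q_j,g_j)$.
\end{lemma}
\begin{proof}
For $x\in\varprojlim(Q_j,g_j)$ put
\[
w_i(x)=\lim_{j\to\infty}G_i\cdots G_j(\iota_{j+1}(x_{j+1})).
\]
By (a) and (b) the limit exists uniformly in $x$ and lies in $U_i(x_i)$. Thus $x\mapsto(w_i(x))$ is a continuous map into $\varprojlim(U_j,G_j)$, and it is injective by (c).

Let $(w_i)\in\varprojlim(U_j,G_j)$. For each $j$, the set of $x\in\prod_iQ_i$ with $x_i=g_i(x_{i+1})$ for $i<j$ and $w_i\in U_i(x_i)$ for $i\le j$ is compact, and it is nonempty by (a). These sets decrease, so they have a common point $x$. By (b), $w_i=w_i(x)$ for all $i$. Hence our map is a continuous bijection from a compact space onto a Hausdorff space.
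\end{proof}

\section{Closure of a family of maps}\label{s:closure}

Let $(V,\|\cdot\|)$ be a real Hilbert space with an orthonormal basis $e_1,e_2,\dots$. We identify $\R^N$ with the span of $e_1,\dots,e_N$ and denote the orthogonal projection onto it by $\pi_N$. Let $\F$ be a family of real analytic maps into $V$, each defined on an open neighborhood of $0$ in $V$ and fixing $0$. A \emph{word} is a finite composition of maps in $\F$. Compositions are always taken on their natural domains.

\begin{definition}
Let $C\subset V$ be compact. A map $\Phi:C\to V$ belongs to the closure $\Fb(C)$ if it is a uniform limit of words that are defined on $C$ and whose lengths tend to infinity.
\end{definition}

If $\Phi\in\Fb(C)$, and $\Phi'$ either belongs to $\Fb(\Phi(C))$ or is a word defined on $\Phi(C)$, then $\Phi'\Phi\in\Fb(C)$. To see this, first choose a word for $\Phi'$. It is continuous on an open neighborhood of the compact set $\Phi(C)$, so it suffices to approximate $\Phi$ well enough.

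\subsection{Linear maps}
Fix $N$, let $\M$ be the set of $N\times N$ matrices of operator norm at most $3$, and put $\eta=10^{-3}$. We assume the following.
\begin{itemize}
\item[B1] For each $M\in\M$ there is $F_M\in\F$ such that $J_M=F_M'(0)$ is norm continuous in $M$ and $\|J_M-M\pi_N\|\le\eta$.
\end{itemize}

\begin{lemma}\label{l:linear}
If $\F$ satisfies B1, then there are $r>0$ and analytic maps
\[
h:\{w\in V:\|w\|<r\}\to\R^N,\qquad\iota:\{y\in\R^N:\|y\|<r\}\to V,
\]
vanishing at $0$, with
\begin{equation}\label{e:frames}
\|h'(0)-\pi_N\|\le4\eta,\qquad\|\iota'(0)-I\|\le3\eta,\qquad\pi_N\iota'(0)=I,
\end{equation}
and with the following property. For every $N\times N$ matrix $\Lambda$ and every compact set $C$ on which $\iota\Lambda h$ is defined, $\iota\Lambda h\in\Fb(C)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $\gamma=2$ or $\gamma=1/2$. Write $J_M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the decomposition $V=\R^N\oplus(\R^N)^\perp$. The matrix $a+b(\gamma-d)^{-1}c$ is continuous in $M$ and differs from $M$ by at most $2\eta$. By Brouwer's theorem it equals $\gamma I$ for some $M\in\M$. Fix this $M$, write $F=F_M$ and $J=J_M$, and put
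\[
E=I+(\gamma-d)^{-1}c,\qquad\ell^0=\pi_N+b(\gamma-d)^{-1}(I-\pi_N),\qquad\ell=(\ell^0E)^{-1}\ell^0.
\]
Then $JE=\gamma E$, $\ell J=\gamma\ell$ and $\ell E=I$. Moreover, $\|E-I\|\le3\eta$, $\|\ell^0-\pi_N\|\le3\eta$ and $\|\ell-\pi_N\|\le4\eta$. On the invariant subspace $\ker\ell$ we have $\|\pi_Nw\|\le3\eta\|w\|$, and so $\|Jw\|\le10\eta\|w\|$. Therefore $\hat J=J/\gamma$ satisfies
\begin{equation}\label{e:powers}
\hat J^k=E\ell+O(2^{-k}).
\end{equation}
We add the subscript $+$ to these objects when $\gamma=2$, and $-$ when $\gamma=1/2$.

\emph{Step 2.} The map $R=F-J$ is holomorphic on a small ball of the complexification of $V$, where
\[
\|R(w)-R(w')\|\le c_0\max(\|w\|,\|w'\|)\,\|w-w'\|.
\]
For $\lambda>0$, the rescaled iterates $w_i=(\gamma^i\lambda)^{-1}F^i(\lambda w)$ satisfy
\begin{equation}\label{e:duhamel}
w_k=\hat J^kw+\sum_{i=1}^k\hat J^{k-i}(\gamma^i\lambda)^{-1}R(\gamma^{i-1}\lambda w_{i-1}).
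\end{equation}
The $i$-th term of the sum is $O(\gamma^{i-1}\lambda\|w_{i-1}\|^2)$, with a corresponding bound for differences. By induction on $k$ we find $r_0>0$ such that, as long as $\sum_{i\le k}\gamma^{i-1}\lambda\le2$, the maps $w\mapsto w_k$ are defined on the complex ball $\|w\|<r_0$ and have a common Lipschitz constant there.

For $\gamma=1/2$ take $\lambda=1$. By \eqref{e:powers} and \eqref{e:duhamel},
\begin{equation}\label{e:contract}
2^mF_-^m(w)\to E_-h(w),\qquad h(w):=\ell_-\Big(w+\sum_{i\ge1}2^iR(2^{1-i}w_{i-1})\Big),
\end{equation}
uniformly on this ball. Thus $h$ is analytic and $h'(0)=\ell_-$.

For $\gamma=2$ put $\Phi_m(w)=F_+^m(2^{-m}w)$. These maps are uniformly Lipschitz on the same ball. We have $\Phi_{m+k}(w)=\Phi_m(w_k)$, where $w_k$ is formed with $\lambda=2^{-m-k}$. Now $\sum_{i\le k}\gamma^{i-1}\lambda\le2^{-m}$. Hence, for $w$ in any bounded set and $m$ large, \eqref{e:duhamel} gives $w_k=\hat J^kw+O(2^{-m})$ uniformly in $k$. Let $r=r_0/4$. On bounded subsets of $\{\|\ell_+w\|\le r\}$ we obtain, for large $m$ and $k$,
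\[
\Phi_{m+k}(w)=\Phi_m(E_+\ell_+w)+O(2^{-m}+2^{-k}).
\]
So the sequence $\Phi_m$ is uniformly Cauchy on such sets, and
\begin{equation}\label{e:expand}
\Phi_m(w)\to\iota(\ell_+w),\qquad\iota(y):=\lim_{m\to\infty}\Phi_m(E_+y).
\end{equation}
The map $\iota$ is analytic and $\iota'(0)=E_+$. This proves \eqref{e:frames}.

\emph{Step 3.} Given $\Lambda$, choose $k\ge0$ with $\|2^{-k}\Lambda\|\le1$. Since $\|\ell_+J_ME_--M\|\le14\eta$, Brouwer's theorem gives $M\in\M$ with $\ell_+J_ME_-=2^{-k}\Lambda$. By \eqref{e:contract},
\[
2^{m+k}F_MF_-^m(w)\to2^kJ_ME_-h(w)
\]
uniformly on $C$, and $\ell_+$ maps the limit to $\Lambda h(w)$. By \eqref{e:expand}, the words $F_+^{m+k}F_MF_-^m$ converge to $\iota\Lambda h$ uniformly on $C$.
\end{proof}

\subsection{Nonlinear maps}
With $h$ and $\iota$ as above, we make a second assumption.
\begin{itemize}
\item[B2] There is $S\in\F$ such that the linear part $\sigma_1$ of $\sigma=hS\iota$ at $0$ is invertible, and the quadratic part $\sigma_2$ satisfies $\sigma_1a\wedge\sigma_2(a)\ne0$ for some $a\in\R^N$.
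\end{itemize}

\begin{theorem}\label{t:closure}
Let $\F$ satisfy B1 and B2, and let $2\le D\le(N-1)/2$. If $\Psi:\R^D\to\R^D$ is continuous and $\Psi(0)=0$, then $\iota\Psi\pi_Dh\in\Fb(C)$ for every compact set $C$ on which this map is defined.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the set of continuous maps of $\R^N$ that are, on each compact set, uniform limits of compositions $\Lambda_k\sigma\Lambda_{k-1}\cdots\sigma\Lambda_0$ defined on that set, with $\Lambda_i$ linear. It contains the linear maps and is closed under composition and locally uniform limits. Note that
\[
\iota\Lambda_k\sigma\cdots\sigma\Lambda_0h=(\iota\Lambda_kh)S\cdots S(\iota\Lambda_0h).
\]
By Lemma \ref{l:linear}, $\iota gh\in\Fb(C)$ whenever $g\in\mathcal G$ and $\iota gh$ is defined on $C$. So it suffices to show that $\Psi\pi_D\in\mathcal G$.

By B2, after composing $\sigma$ with invertible linear maps on both sides, we may assume that $\sigma_1=I$ and $\sigma_2(e_N)=e_1$. For a linear functional $s$ on $\R^{N-1}$,
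\[
\epsilon^{-2}\pi_{N-1}\sigma\big(\epsilon s(y)e_N+\epsilon^2y\big)\to y+s(y)^2e_1\qquad(\epsilon\to0)
\]
locally uniformly in $y\in\R^{N-1}$. We identify maps of $\R^{N-1}$ with their compositions with $\pi_{N-1}$. Conjugating by linear maps, we see that $\mathcal G$ contains $y\mapsto y+s(y)^2q$ for all $s$ and all $q\in\R^{N-1}$.

Write $y=(x,z)\in\R^D\times\R^{N-1-D}$. Let $\mathcal R$ be the set of continuous functions $\varphi$ on $\R^D$ such that $(x,z)\mapsto(x,z+\varphi(x)q)$ belongs to $\mathcal G$ for one, and hence for every, nonzero $q\in\R^{N-1-D}$. This is a linear space, it is closed under locally uniform limits, and it contains the linear functions. Let $\varphi\in\mathcal R$. Denote by $\alpha_c$ the map that adds $c\varphi(x)$ to $z_1$, and by $\beta_c$ the map that adds $cz_1^2$ to $z_2$. The composition $\beta_{-1}\alpha_1\beta_{1/2}\alpha_{-2}\beta_{1/2}\alpha_1$ changes only $z_2$, to which it adds
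\[
\tfrac12(z_1+\varphi)^2+\tfrac12(z_1-\varphi)^2-z_1^2=\varphi^2.
\]
Hence $\mathcal R$ is an algebra. By the Weierstrass theorem it contains every continuous function vanishing at $0$. We can therefore set $z=0$, write the components of $\Psi(x)$ into $z_1,\dots,z_D$, and move them to the first $D$ coordinates by a linear map.
\end{proof}

\section{Navier-Stokes equations}\label{s:NSE}

\subsection{Functional setting}
Let $\T^n=(\R/2\pi\mathbb Z)^n$ with $n=2$ or $3$. Let $H$ be the space of solenoidal $L^2$ vector fields with zero mean, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and let $P$ be the orthogonal projection onto $H$. Put $A=-\Delta$ and $B(u,v)=P(u\cdot\nabla v)$. We write $H^s=D(A^{s/2})$, $\|u\|_s=|A^{s/2}u|$, $V=H^1$, $\|\cdot\|=\|\cdot\|_1$ and $H^\infty=\bigcap_sH^s$. As the orthonormal basis $(e_i)$ of $V$ we take eigenfunctions of $A$, with eigenvalues in nondecreasing order. These eigenvalues are positive integers. After scaling the viscosity to one, the NSE read
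\begin{equation}\label{e:NSE}
u'+Au+B(u,u)=f.
\end{equation}
A force $f\in L^2_{\rm loc}(\R;H)$ is \emph{translation bounded} if $\sup_t\int_t^{t+1}|f|^2\,ds<\infty$, and \emph{tempered} if
\[
\rho_f(t):=\int_{-\infty}^te^{s-t}|f(s)|^2\,ds<\infty.
\]

A \emph{Leray-Hopf solution} on an interval is a weakly continuous $H$-valued function in $L^2_{\rm loc}(V)$ that solves \eqref{e:NSE} in the sense of distributions and satisfies
\begin{equation}\label{e:EI}
|u(t)|^2+2\int_s^t\|u\|^2\,d\tau\le|u(s)|^2+2\int_s^t(f,u)\,d\tau\qquad\text{for all }t\ge s,
\end{equation}
for almost every $s$. We call $s$ \emph{admissible} if \eqref{e:EI} holds. Gronwall's inequality gives, for almost every $s$ and all $t\ge s$,
\begin{equation}\label{e:absorb}
|u(t)|^2\le e^{s-t}|u(s)|^2+\int_s^te^{\tau-t}|f(\tau)|^2\,d\tau.
\end{equation}

Let $f$ be tempered. Let $\mathcal Z_f$ be the metrizable space of weakly continuous functions $u:\R\to H$ with $|u(t)|^2\le\rho_f(t)$ for all $t$. Its topology is that of weak convergence in $H$, uniformly on compact time intervals.

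\begin{definition}
The kernel $\K_f$ is the set of Leray-Hopf solutions in $\mathcal Z_f$. The sets $\A_f(t)=\{u(t):u\in\K_f\}$, with the weak topology of $H$, are the sections of the pullback attractor.
\end{definition}

By \eqref{e:absorb}, $\K_f$ consists of all Leray-Hopf solutions on $\R$ with $e^t|u(t)|^2\to0$ as $t\to-\infty$. If $f$ is translation bounded, these are exactly the bounded solutions on $\R$. If $f$ does not depend on time, $\A_f(t)=\A_f$ is the weak global attractor.

A \emph{strong solution} on $[0,T]$ is a solution in $Y=C([0,T];V)\cap L^2(0,T;H^2)$. We use the following classical facts (see \cite{CF88}, and \cite{BT73} for backward uniqueness).
\begin{enumerate}
\item[F1] For a given force, the data in $V$ that have a strong solution on $[0,T]$ form an open set. The solution depends analytically on the data, by the implicit function theorem in $Y$. Two strong solutions that agree at one time coincide.
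\item[F2] Let $S(t)$ be the strong solution map for $f=0$. There is $\kappa\in(0,1]$ such that, for $\|w\|\le\kappa$, $S(t)w$ exists for all $t\ge0$ and $\|S(t)w\|\le\|w\|$. The image of this ball under $S(1)$ is precompact in $V$.
\item[F3] If $s$ is admissible for a Leray-Hopf solution $u$, and the strong solution starting from $u(s)\in V$ exists on $[s,t]$, then $u$ coincides with it on $[s,t]$. Subtracting its energy equality from \eqref{e:EI} shows that $t$ is admissible too.
\end{enumerate}

\begin{lemma}\label{l:wait}
For all $R,r>0$ there are $T>0$ and a compact set $C\subset\{w\in V:\|w\|<r\}$ with the following property. If $u$ is a Leray-Hopf solution, and $f=0$ and $|u|\le R$ on $[t,t+T]$, then $t+T$ is admissible and $u(t+T)\in C$.
\end{lemma}
\begin{proof}
Let $\delta=\min(\kappa,r/2)$ and choose $T$ with $2(T-2)\delta^2>R^2$. By \eqref{e:EI} there is an admissible $s\in[t,t+T-1]$ with $\|u(s)\|\le\delta$. By F2 and F3 we can take for $C$ the closure of $S(1)\{\|w\|\le\delta\}$.
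\end{proof}

\subsection{Shape of the attractor}
Consider the regularized equation
\begin{equation}\label{e:galerkin}
v'+Av+\pi_kB(\pi_kv,\pi_kv)=f.
\end{equation}
It consists of an ordinary differential equation for $\pi_kv$ and a linear equation for $(I-\pi_k)v$. Its solutions are global and unique, satisfy the energy equality, and depend weakly continuously on the initial time and on bounded initial data.

Let $\mathcal E_k$ be the set of $v\in\mathcal Z_f$ that satisfy \eqref{e:EI} for almost every $s>-k$ and, for some $\tau\in[-k,\infty]$, solve \eqref{e:NSE} on $(-k,\tau)$ and \eqref{e:galerkin} on $(\tau,\infty)$.

\begin{lemma}\label{l:compact}
The kernel $\K_f$ is a compactum, and each of its neighborhoods in $\mathcal Z_f$ contains $\mathcal E_k$ for all large $k$.
\end{lemma}
\begin{proof}
We follow the usual compactness argument for families of Leray-Hopf trajectories (see \cite{CF88,CL14}). Let $v_k\in\mathcal E_k$ along a sequence $k\to\infty$. On every bounded interval, for large $k$, the functions $v_k$ are bounded in $L^\infty(H)\cap L^2(V)$ and their derivatives are bounded in $L^{4/3}(V')$. A subsequence converges to some $u$ in $\mathcal Z_f$, weakly in $L^2_{\rm loc}(V)$, strongly in $L^2_{\rm loc}(H)$, and strongly in $H$ at almost every time. Then $\pi_kv_k\to u$ in $L^2_{\rm loc}(H)$ as well. So the nonlinear terms converge to $B(u,u)$ in the sense of distributions, whatever the switching times are. The inequality \eqref{e:EI} passes to the limit for almost every $s$, and hence $u\in\K_f$. Since each $\mathcal E_k$ is nonempty and contains $\K_f$, both assertions follow.
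\end{proof}

\begin{theorem}\label{t:necessary}
Let $n=2$ or $3$, and let $f$ be tempered. Then
\begin{enumerate}
\item[1.] $\K_f$ has trivial shape.
\item[2.] If $f$ does not depend on time, then $\A_f$ has trivial shape.
\item[3.] If $n=2$, then every $\A_f(t)$ is strongly compact and homeomorphic to $\K_f$. If in addition $f$ is translation bounded, these spaces are finite-dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
1. For $u\in\K_f$, $\tau\in[-k,\infty]$ and $\theta\in[0,1]$, let $v$ be equal to $\theta u$ up to time $\tau$ and solve \eqref{e:galerkin} afterwards. By \eqref{e:absorb}, $v\in\mathcal Z_f$, and $v$ depends continuously on $(u,\tau,\theta)$. If $\theta=1$ or $\tau=-k$, then $v\in\mathcal E_k$. Here \eqref{e:EI} across $\tau$ is obtained by adding the inequality on $[s,\tau]$ to the equality on $[\tau,t]$. Move $\tau$ from $\infty$ to $-k$ with $\theta=1$, and then move $\theta$ from $1$ to $0$. This contracts $\K_f$ to a point inside $\mathcal E_k$, and Lemmas \ref{l:compact} and \ref{l:criterion} apply.

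2. Now $\rho_f=|f|^2$. Let $X$ be the ball of radius $|f|$ in $H$, with the weak topology, and let $S_k(t)$ be the semigroup of \eqref{e:galerkin} on $X$. By Lemma \ref{l:compact}, each neighborhood of $\A_f$ in $X$ contains $\{v(0):v\in\mathcal E_k\}$ for large $k$. This set contains $S_k(k)X$. Since $\K_f$ is invariant under time shifts, it also contains $S_k(t)\A_f$ for $0\le t\le k$. The homotopy $S_k(t)x$, $0\le t\le k$, followed by $S_k(k)(\theta x)$, contracts $\A_f$ inside it.

3. In two dimensions the elements of $\K_f$ are strong solutions, bounded in $Y$ on each bounded interval. By F1 the map $u\mapsto u(t)$ is injective, which gives the first assertion. If $f$ is translation bounded, the bounds on intervals of length one are uniform. The difference $z$ of $u,v\in\K_f$ satisfies
\[
\tfrac{d}{dt}|z|^2+\|z\|^2\le c\|u\|^2|z|^2,\qquad\tfrac{d}{dt}\|z\|^2\le c(\|u\|_2^2+\|v\|_2^2)\|z\|^2.
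\]
Hence $\|z(t)\|\le c_1|z(t-1)|$, with $c_1$ independent of $t$. We conclude by a standard covering argument (cf.\ \cite{La91}). Since $V$ is compactly embedded in $H$, there is $m$ such that the image in $\A_f(t)$ of any subset of $\A_f(t-1)$ of $H$-diameter at most $\delta$ is covered by $m$ sets of diameter at most $\delta/2$. The sections are uniformly bounded, so $\A_f(t)$ is covered by $m^k$ sets of diameter $O(2^{-k})$. Its box dimension, and hence its covering dimension, is at most $\log_2m$.
\end{proof}

\section{Linearized equations}\label{s:linear}

For $v\in H^\infty$ let
\[
L_vw=B(v,w)+B(w,v)=P\dv(v\otimes w+w\otimes v).
\]
The next theorem provides the maps required by B1.

\begin{theorem}\label{t:steps}
For every $N$ there are $T>0$ and a continuous family $\bar u_M\in C^\infty([0,T];H^\infty)$, $M\in\M$, vanishing near $t=0$ and $t=T$, such that the time $T$ solution operator $J_M$ of
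\[
w'+Aw+L_{\bar u_M}w=0
\]
satisfies $\|J_M-M\pi_N\|_{V\to V}\le\eta$.
\end{theorem}

\subsection{Extension of the controls}
Let $\mathcal X$ be the space of linear operators that are bounded from $H^{s+1}$ to $H^s$ for every integer $s\ge0$. A \emph{control} on $[0,T]$ with values in a subspace $\mathfrak h\subset\mathcal X$ is a finite sum $X=\sum_ia_i(t,M)X_i$ with $X_i\in\mathfrak h$. The functions $a_i(\cdot,M)$ are required to be smooth, to be supported in a fixed compact subset of $(0,T)$, and to depend continuously on $M\in\M$ in the $C^\infty$ topology. To a control we associate the equation
\begin{equation}\label{e:control}
w'+Aw=Xw.
\end{equation}
For $w(0)$ in a bounded subset of $H^\infty$, energy estimates show that $w$ and $w'$ are bounded in every $H^s$, uniformly in $t$ and $M$.

Put $\mathfrak h_0=\{L_v:v\in H^\infty\}$. We call $X$ \emph{available} if, for every bounded set of data in $H^\infty$ and every $\epsilon>0$, it can be replaced by an $\mathfrak h_0$-valued control on the same interval so that $w(T)$ changes by at most $\epsilon$ in $V$, for all these data and all $M$. A control that can be approximated in this sense by available controls is available. A subspace of $\mathcal X$ is available if all controls with values in it are.

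\begin{lemma}\label{l:extend}
Let $\mathfrak h$ be available and $Z\in\mathcal X$. Assume that either
\begin{enumerate}
\item[(i)] $Z$ is a limit of elements of $\mathfrak h$ in the norm of $\mathcal L(H^2,H)$, or
\item[(ii)] $Z=[Z_2,Z_1]$ with $Z_1,Z_2\in\mathfrak h$.
\end{enumerate}
Then $\mathfrak h+\R Z$ is available.
\end{lemma}
\begin{proof}
We must show that $X+aZ$ is available for every $\mathfrak h$-valued control $X$ and every coefficient $a(t,M)$. Testing with $Ay$ shows that, for $y\in Y$ with $y(0)=0$,
\begin{equation}\label{e:stable}
|y'+Ay|\le\tfrac12\|y\|_2+c\|y\|+\delta\quad\Longrightarrow\quad\|y(T)\|\le c'\delta,
\end{equation}
where $c'$ depends only on $c$ and $T$.

(i) Let $Z_k\in\mathfrak h$ converge to $Z$. For large $k$, the difference of the solutions with controls $X+aZ_k$ and $X+aZ$ satisfies the hypothesis of \eqref{e:stable} with $c$ fixed and $\delta=O(\|Z_k-Z\|_{H^2\to H})$.

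(ii) Let $X_0$ be any control. Let $\alpha,\beta$ be coefficients such that $\alpha Z_1$ and $\beta Z_2$ have norm at most $\mu=1/100$ from $H^{s+1}$ to $H^s$ for $s=0,1,2$. Put
\[
R_0=\alpha\cos\theta\,Z_1+\beta\sin\theta\,Z_2,\qquad R_1=\alpha\sin\theta\,Z_1-\beta\cos\theta\,Z_2.
\]
We claim that the controls $X_0+\sqrt\omega R_0$, with $\theta=\omega t$, approximate $X_0+\frac12\alpha\beta Z$ as $\omega\to\infty$.

We have $\partial_\theta R_1=R_0$, and the mean of $R_0R_1$ in $\theta$ is $\frac12\alpha\beta Z$. Thus $R_2=\int_0^\theta(R_0R_1-\frac12\alpha\beta Z)\,d\theta$ is periodic. If $w$ solves the equation with control $X_0+\frac12\alpha\beta Z$, then
\[
w_\omega=(I+\omega^{-1/2}R_1+\omega^{-1}R_2)w
\]
has the same initial value and solves the oscillating equation up to an error $O(\omega^{-1/2})$ in $H$. Let $z$ be the difference between the exact solution and $w_\omega$.

Let $\Pi$ be the spectral projection of $A$ onto the eigenvalues not exceeding $\omega$, and put $\Theta=\omega^{-1/2}R_1\Pi$. The norm of $\Theta$ on $H$, $V$ and $H^2$ is at most $2\mu$. Substituting $z=(I+\Theta)y$, we find
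\[
(I+\Theta)(y'+Ay)=(\Theta A-A\Theta)y+\sqrt\omega R_0(I-\Pi)y+R_0R_1\Pi y+O(\|y\|+\omega^{-1/2}).
\]
The last term collects $X_0z$, the derivatives of $\alpha$ and $\beta$, and the error of $w_\omega$. Since $\sqrt\omega\|(I-\Pi)y\|\le\|y\|_2$, the other terms on the right have norm at most $(6\mu+4\mu^2)\|y\|_2$ in $H$. So \eqref{e:stable} applies with $\delta=O(\omega^{-1/2})$, and the claim follows.

Now take $\alpha=2a/\sqrt m$ and $\beta=\chi/\sqrt m$, where $\chi\in C_c^\infty(0,T)$ equals one on the support of $a$, and the integer $m$ is large enough for the smallness condition. Then $\frac12\alpha\beta=a/m$, and $\sqrt\omega R_0$ is an $\mathfrak h$-valued control. By the claim and induction on $k$, the control $X+(k/m)aZ$ is available for every $\mathfrak h$-valued $X$. It remains to take $k=m$.
\end{proof}

A control involves finitely many operators, so the union of a chain of available subspaces is available. Let $\mathfrak g$ be a maximal available subspace containing $\mathfrak h_0$. By Lemma \ref{l:extend}, it contains every $Z\in\mathcal X$ obtained from it as in (i) or (ii).

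\subsection{Operators of rank one}
Let $\Sigma=(\Sigma_{ija})$ be a smooth tensor field on $\T^n$, symmetric in $i$ and $j$. With summation over repeated indices, define
\[
X_\Sigma w=P\dv(\Sigma w),\qquad(\Sigma w)_{ij}=\Sigma_{ija}w_a.
\]

\begin{lemma}\label{l:aka}
$X_\Sigma\in\mathfrak g$ for every $\Sigma$.
\end{lemma}
\begin{proof}
Since $v\cdot\nabla w-w\cdot\nabla v\in H$, we have $L_vw=v\cdot\nabla w+(2P-I)(w\cdot\nabla v)$. The second term has order zero, so $[L_v,L_{v'}]\in\mathcal X$. Hence these commutators belong to $\mathfrak g$.

Let $k\in\mathbb Z^n\setminus\{0\}$, let $\xi\in\R^n$ be orthogonal to $k$, and let $a\in C^\infty(\T^n)$ be real. For $\lambda\in\mathbb N$ put
\[
v=\frac1{i\lambda|k|^2}\dv\big(ae^{i\lambda k\cdot x}(\xi\otimes k-k\otimes\xi)\big)=e^{i\lambda k\cdot x}(a\xi+\lambda^{-1}b),
\]
where $b$ is smooth and independent of $\lambda$. The real and imaginary parts $v'$, $v''$ of $v$ belong to $H^\infty$. The operator $e^{-i\lambda k\cdot x}Pe^{i\lambda k\cdot x}$ is a Fourier multiplier. Its symbol $p_\lambda(\zeta)$ is the projection onto $(\zeta+\lambda k)^\perp$, or zero if $\zeta=-\lambda k$. Since $\xi\perp k$, we have $|p_\lambda(\zeta)\xi-\xi|\le2|\xi||\zeta|/\lambda$. It follows that
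\[
L_vw=e^{i\lambda k\cdot x}\big(i\lambda a(k\cdot w)\xi+r_\lambda\big),\qquad\|r_\lambda\|_{H^1(\T^n)}\le c\|w\|_2.
\]
When we apply $L_{\bar v}$ in divergence form, the phases cancel, and
\[
L_{\bar v}L_vw=2i\lambda P\dv\big(a^2(k\cdot w)\xi\otimes\xi\big)+O(\|w\|_2)\quad\text{in }H.
\]
For real $w$ the imaginary part of the left side is $[L_{v'},L_{v''}]w$. Dividing by $2\lambda$ and letting $\lambda\to\infty$, we get $X_\Sigma\in\mathfrak g$ for $\Sigma=a^2\xi\otimes\xi\otimes k$.

Squares span $C^\infty(\T^n)$, and $X_\Sigma=0$ when $\Sigma_{ijl}=\delta_{ij}p_l(x)$. It remains to check that the constant tensors $\xi\otimes\xi\otimes k$ and $I\otimes p$ span all tensors symmetric in the first two indices. Let such a tensor $U$ be orthogonal to them. Rational directions are dense, so the vector $U_{ijl}\xi_i\xi_j$ is parallel to $\xi$ for every $\xi$. Being quadratic in $\xi$, it equals $(q\cdot\xi)\xi_l$ for some $q\in\R^n$. Then $q_l=U_{iil}=0$, and so $U=0$.
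\end{proof}

For an open ball $\Omega\subset\T^n$, let $\mathcal V(\Omega)$ be the space of fields in $H^\infty$ with compact support in $\Omega$.

\begin{lemma}\label{l:rankone}
There are balls $\Omega_1,\Omega_2$ with disjoint closures such that the operator $w\mapsto(w,m)\Delta\varphi$ belongs to $\mathfrak g$ for all $\varphi\in\mathcal V(\Omega_1)$ and $m\in\mathcal V(\Omega_2)$.
\end{lemma}
\begin{proof}
Let $G$ be the Green function of $-\Delta$ on $\T^n$, and put $\Gamma_{ijl}=\partial_i\partial_j\partial_lG$. Away from $0$ we have $\partial_l\Gamma_{ijl}=0$. For the Euclidean Green function, at a point of the $x_n$-axis, $\Gamma_{nnn}$ and $\Gamma_{11n}=\dots=\Gamma_{n-1,n-1,n}$ are nonzero, while the components in which some index $i<n$ occurs an odd number of times vanish. So the map $q\mapsto(\Gamma_{ijl}q_l)$ is injective there. The same holds for $G$ at points of the axis close to $0$, because the two Green functions differ by a smooth function. Hence we can choose $\Omega_1,\Omega_2$ with disjoint closures so that the matrix $\Gamma_{ijc}\Gamma_{ije}$ is invertible at $x-y$ for all $x\in\overline\Omega_1$ and $y\in\overline\Omega_2$.

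Let $\Sigma$ and $\Sigma'$ be supported in $\Omega_1$ and $\Omega_2$ respectively. On $\Omega_1$ the field $X_{\Sigma'}w$ is a pressure gradient:
\[
(X_{\Sigma'}w)_a(x)=\int\Gamma_{akl}(x-y)\Sigma'_{kle}(y)w_e(y)\,dy.
\]
A similar formula holds for $X_\Sigma w$ on $\Omega_2$. Therefore $[X_\Sigma,X_{\Sigma'}]w=P\dv(W^1-W^2)$, where
\begin{equation}\label{e:stresses}
\begin{split}
W^1_{ij}(x)&=\int\Xi_{ija,kle}(x,y)\,\Gamma_{akl}(x-y)\,w_e(y)\,dy,\\
W^2_{kl}(y)&=\int\Xi_{ija,kle}(x,y)\,\Gamma_{eij}(y-x)\,w_a(x)\,dx,
\end{split}
\end{equation}
and $\Xi_{ija,kle}=\Sigma_{ija}(x)\Sigma'_{kle}(y)$. This operator is smoothing, so it belongs to $\mathfrak g$. By linearity and density of sums of products, the operator defined by \eqref{e:stresses} belongs to $\mathfrak g$ for every $\Xi\in C_c^\infty(\Omega_1\times\Omega_2)$ that is symmetric in $i,j$ and in $k,l$.

We now choose $\Xi$ so that $W^2$ vanishes. Below, $G$ and $\Gamma$ are evaluated at $x-y$. Put $s=\nabla\varphi+(\nabla\varphi)^T$, so that $\dv s=\Delta\varphi$. By the choice of the balls, the equations
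\[
q_{ij}\Gamma_{ije}=m_e(y)\,s_{ij}(x)\,\partial_i\partial_jG
\]
have a symmetric solution $q\in C_c^\infty(\Omega_1\times\Omega_2)$ of the form $q_{ij}=\Gamma_{ijc}p_c$. Let
\[
\Upsilon_{ije}=s_{ij}(x)m_e(y)+\partial_{y_e}q_{ij},\qquad\Xi_{ija,kle}=\Upsilon_{ije}\Gamma_{akl}/|\Gamma|^2.
\]
Using $\dv m=0$ and $\partial_e\Gamma_{ije}=0$, we find
\[
\Upsilon_{ije}\Gamma_{ije}=\partial_{y_e}\big(q_{ij}\Gamma_{ije}-m_es_{ij}\partial_i\partial_jG\big)=0.
\]
Since $\Gamma$ is odd, this gives $W^2=0$. On the other hand, $\dv w=0$ gives $W^1_{ij}=\int\Upsilon_{ije}w_e\,dy=(w,m)s_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:steps}]
For $t>0$ and any ball $\Omega$, the space $e^{-tA}\Delta\mathcal V(\Omega)$ is dense in $V$. Indeed, if $\psi\in V'$ annihilates it, then the analytic field $Ae^{-tA}\psi\in H$ is curl free on $\Omega$. It is then curl free on $\T^n$, so $\psi=0$. The larger space $e^{-tA}\mathcal V(\Omega)$ is dense as well.

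Choose $T_0>0$ with $e^{-T_0}\le\eta/4$. Then choose $\varphi_i\in\mathcal V(\Omega_1)$ and $m_i\in\mathcal V(\Omega_2)$, $i\le N$, such that $e^{-A}\Delta\varphi_i$ is close to $e_i$ and $e^{-T_0A}m_i$ is close to $Ae_i$ in $V$. If these approximations are good enough, the operators $Z_Mw=\sum_{i,k}M_{ik}(w,m_k)\Delta\varphi_i$ satisfy
\begin{equation}\label{e:ideal}
\|e^{-A}(I+Z_M)e^{-T_0A}-M\pi_N\|_{V\to V}\le\eta/2,\qquad M\in\M.
\end{equation}
Note that $Z_M^2=0$, because the two balls are disjoint.

Let $0\le a\in C_c^\infty(0,\tau)$ with $\int a=1$, and put $\alpha(t)=\int_0^ta$. The control $a(t)Z_M$ on $[0,\tau]$ is available by Lemma \ref{l:rankone}. The substitution $w=(I+\alpha Z_M)y$ turns \eqref{e:control} into
\[
y'+(I-\alpha Z_M)A(I+\alpha Z_M)y=0.
\]
The operator here differs from $A$ by one that is bounded on each $H^s$, uniformly in $\tau$ and $M$. Hence $w(\tau)=(I+Z_M)w(0)+O(\tau)$ in $V$ for data in a bounded subset of $H^\infty$.

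The image of the unit ball of $V$ under $e^{-T_0A}$ is such a subset. Thus, for small $\tau$, there is an $\mathfrak h_0$-valued control whose solution operator differs from $I+Z_M$ by at most $\eta/2$ on this set. It has the form $-L_{\bar u_M(t)}$. Shift $\bar u_M$ to $[T_0,T_0+\tau]$ and extend it by zero to $[0,T]$, where $T=T_0+\tau+1$. The theorem follows from \eqref{e:ideal}.
\end{proof}

\section{Realization of attractors}\label{s:real}

We will use the following observation twice. For linear maps $E:\R^D\to V$ and $\ell:V\to\R^D$,
\begin{equation}\label{e:cone}
\|E-I\|\le4\eta,\quad\|\ell-\pi_D\|\le4\eta\quad\Longrightarrow\quad\ell e^{-tA}E\text{ is invertible for all }t\ge0.
\end{equation}
Indeed, $E$ maps $\R^D$ injectively into the cone $\|(I-\pi_D)v\|\le\|\pi_Dv\|$. The injective operator $e^{-tA}$ preserves this cone because the eigenvalues are ordered, and $\ell$ vanishes on it only at $0$.

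\begin{lemma}\label{l:family}
For every $D\ge2$ there are $N\ge2D+1$ and a family $\F$ satisfying B1 and B2 whose elements are strong solution maps of \eqref{e:NSE}. Their time intervals have one of two positive lengths. Their forces vanish near the endpoints and form a bounded set in $C^\infty$.
\end{lemma}
\begin{proof}
Take $N\ge2D+1$ so large that $\R^N$ contains all eigenfunctions with eigenvalue at most $5$. With $\bar u_M$ from Theorem \ref{t:steps}, put
\[
f_M=\bar u_M'+A\bar u_M+B(\bar u_M,\bar u_M),
\]
and let $F_M$ be the time $T$ solution map for this force. Since $\bar u_M$ is a solution, $F_M(0)=0$ and $F_M'(0)=J_M$. So B1 holds, and Lemma \ref{l:linear} provides $h$ and $\iota$. Write $\ell=h'(0)$ and $E=\iota'(0)$. We show that B2 holds after adding one map $S(t)$, $t>0$, to the family. The linear part $\ell e^{-tA}E$ of $\sigma=hS(t)\iota$ is invertible by \eqref{e:cone}.

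Let $a=a_1+a_4$, where $a_1=(0,\sin x_1)$ and $a_4=(\sin2x_2,0)$, with third components zero if $n=3$. These fields have eigenvalues $1$ and $4$, and $B(a_1,a_1)=B(a_4,a_4)=0$. The field
\[
b=B(a,a)=P(2\sin x_1\cos2x_2,\ \cos x_1\sin2x_2)
\]
has eigenvalue $5=1+4$. It is nonzero, since its vorticity is $3\sin x_1\sin2x_2$.

For fixed $t$ we expand $S(t)\iota(\epsilon a)=\epsilon v(t)+\epsilon^2z(t)+O(\epsilon^3)$, where
\[
v(t)=e^{-tA}Ea,\qquad z'+Az=-B(v,v).
\]
By \eqref{e:frames}, $Ea-a$ involves only eigenvalues at least $6$. So, as $t\to\infty$,
\[
v=e^{-t}a_1+e^{-4t}a_4+O(e^{-6t})\ \text{ in }H^2,\qquad B(v,v)=e^{-5t}b+O(e^{-7t})\ \text{ in }H.
\]
We solve for $z$ in each eigenspace with eigenvalue at most $5$, and in their orthogonal complement. This gives vectors $z_\mu$ such that
\[
z=\sum_{\mu=1}^5e^{-\mu t}z_\mu-te^{-5t}b+O(e^{-6t})\ \text{ in }V.
\]
If $h_2$ is the quadratic part of $h$, then $\sigma_1a=\ell v$ and $\sigma_2(a)=\ell z+h_2(v)$. Up to $O(e^{-7t})$, the term $h_2(v)$ is a combination of $e^{-2t}$ and $e^{-5t}$ with constant coefficients. Therefore
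\[
\sigma_1a\wedge\sigma_2(a)=\sum_{\mu=2}^6e^{-\mu t}c_\mu-te^{-6t}\,\ell a_1\wedge\ell b+O(e^{-7t})
\]
with constant $c_\mu$. The vectors $a_1,b\in\R^N$ are independent and $\ell$ is injective on $\R^N$, so $\ell a_1\wedge\ell b\ne0$. Hence the right side is nonzero for some $t>0$.
\end{proof}

\begin{theorem}\label{t:real}
Let $n=2$ or $3$, let $K$ be a compactum of trivial shape, and let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a smooth tempered force $f$ such that
\begin{enumerate}
\item[1.] All elements of $\K_f$ are strong solutions.
\item[2.] The kernel $\K_f$ and all sections $\A_f(t)$ are homeomorphic to $K$. The sections are compact in $V$.
\item[3.] Every space-time derivative satisfies $|\partial^\alpha f(x,t)|\le c_\alpha\phi(|t|)$.
\end{enumerate}
Furthermore, if $\dim K\le d<\infty$, then $f$ can be chosen with $|\partial^\alpha f|\le c_{\alpha,d}$ on $\T^n\times\R$, where the constants do not depend on $K$.
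\end{theorem}
\begin{proof}
Represent $K$ as $\varprojlim(Q_j,g_j)$ by Lemma \ref{l:cubes}. The force will consist of blocks numbered backward in time. Block $j$ is an interval without forcing followed by a word, and its solution map will imitate $g_j$.

\emph{Step 1. Choices that do not depend on the accuracy.} Let $\F_j$ be the family given by Lemma \ref{l:family} for $D=d_{j+1}$, and let $h_j$ and $\iota_j$ be the associated maps. We use the same family for equal values of $D$. Let $b_j$ be an upper bound for $|f(t)|^2$ over all forces of $\F_j$. Apply Lemma \ref{l:wait} with $R^2=b_{j+1}+1$ and with $r$ the radius of the domain of $h_j$. We obtain a time $T_j$ and a compact set $C_j$. In particular, by F2,
\begin{equation}\label{e:small}
S(T_j)w\in C_j\qquad\text{for }\|w\|\le\kappa.
\end{equation}
By \eqref{e:frames} and \eqref{e:cone}, the map
\[
k_j=\pi_{d_{j+1}}h_jS(T_j)\iota_{j+1},
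\]
restricted to $\R^{d_{j+1}}$, has an invertible derivative at $0$. Shrink each cube by a homothety centered at $0$ and conjugate the maps $g_j$ accordingly. This does not change the inverse limit. We may thus assume that $\iota_j$ is defined and injective on $Q_j$, that $\|\iota_j\|\le\kappa/2$ there, and that $k_j$ is injective on $Q_{j+1}$. By Tietze's theorem there is a continuous map
\[
\Psi_j:\R^{d_{j+1}}\to Q_j\subset\R^{d_{j+1}}\qquad\text{with}\qquad\Psi_jk_j=g_j\text{ on }Q_{j+1}.
\]
It satisfies $\Psi_j(0)=0$.

\emph{Step 2. The words.} Put $\epsilon_1=\kappa/2$ and proceed by induction. Given $\epsilon_j$, Theorem \ref{t:closure} provides a word $W_j$ in $\F_j$, defined on $C_j$, with
\begin{equation}\label{e:word}
\|W_j-\iota_j\Psi_j\pi_{d_{j+1}}h_j\|\le\epsilon_j/2\qquad\text{on }C_j.
\end{equation}
It is the solution map for a concatenation of forces, and its duration $\tau_j\ge1$ can be made as large as we wish. We require that
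\begin{equation}\label{e:long}
e^{-\tau_j}(b_{j+1}+1)\le1,
\end{equation}
and that $\phi(\tau_j)$ exceed the $C^j$ norms of all forces of $\F_{j+1}$.

The map $G_j=W_jS(T_j)$ is continuous on an open set containing $\iota_{j+1}(Q_{j+1})$. By \eqref{e:small} and \eqref{e:word},
\[
\|G_j\iota_{j+1}-\iota_jg_j\|\le\epsilon_j/2\qquad\text{on }Q_{j+1}.
\]
Since $Q_{j+1}$ is compact and $\iota_{j+1}$ is injective, we can choose $\epsilon_{j+1}\in(0,\kappa/2]$ so small that conditions (a)--(c) of Lemma \ref{l:ladder} hold for this $j$ and all $i\le j$. This completes the induction, and
\begin{equation}\label{e:limit}
\varprojlim(U_j,G_j)\cong K.
\end{equation}

\emph{Step 3. The force.} Put $t_1=0$ and $t_{j+1}=t_j-T_j-\tau_j$. Let $f=0$ for $t\ge0$ and on each interval $[t_{j+1},t_{j+1}+T_j]$. On $[t_{j+1}+T_j,t_j]$ let $f$ be the force of $W_j$. Then $f$ is smooth, and the condition on $\phi(\tau_j)$ gives assertion 3. If $\dim K\le d$, all the families $\F_j$ coincide and depend only on $d$, which gives the uniform bounds.

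We claim that
\begin{equation}\label{e:rho}
\rho_f(t_j)\le b_j+1,\qquad j\ge1.
\end{equation}
Replace $f$ by zero before some time $t_m$. The truncated force satisfies $\rho(t_j)\le b_j+e^{-\tau_j}\rho(t_{j+1})$, so \eqref{e:rho} holds for it by \eqref{e:long} and downward induction on $j$. Letting $m\to\infty$ proves the claim. In particular, $f$ is tempered.

\emph{Step 4. The kernel.} Let $u\in\K_f$. By \eqref{e:rho}, $|u|^2\le b_{j+1}+1$ on $[t_{j+1},t_{j+1}+T_j]$. By Lemma \ref{l:wait}, the right endpoint of this interval is admissible and the value of $u$ there lies in $C_j$. By F3, $u$ then follows the strong solution up to time $t_j$, and $t_j$ is admissible. Since $\Psi_j$ takes values in $Q_j$, \eqref{e:word} gives $u(t_j)\in U_j$. This holds for every $j$. Applying F3 from each time $t_{j+1}$, and F2 and F3 from time $0$, we see that $u$ is strong on $\R$ and that $u(t_j)=G_j(u(t_{j+1}))$. So $u$ determines a point of the inverse limit in \eqref{e:limit}, and is determined by it.

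Conversely, a point $(w_j)$ of this inverse limit defines a strong solution on $\R$ with $u(t_j)=w_j$. Since $|w_j|\le1$, applying \eqref{e:absorb} with $s=t_j\to-\infty$ shows that $u\in\K_f$. By F1 the map $(w_j)\mapsto u$ is continuous for locally uniform convergence in $V$. It is therefore a homeomorphism from the compact space \eqref{e:limit} onto $\K_f$, and the sections are compact in $V$. Finally, $u\mapsto u(t)$ is injective on $\K_f$ by F1, so every section is homeomorphic to $K$.
\end{proof}

Theorems \ref{t:necessary} and \ref{t:real} together give the characterization.

\begin{theorem}\label{t:main}
Let $K$ be a topological space.
\begin{enumerate}
\item[1.] $K$ is homeomorphic to a section of the pullback attractor of the NSE on $\T^2$ with a translation bounded force if and only if $K$ is a finite-dimensional compactum of trivial shape.
\item[2.] $K$ is homeomorphic to a section of the pullback attractor of the NSE on $\T^2$ with a tempered force if and only if $K$ is a compactum of trivial shape.
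\item[3.] $K$ is homeomorphic to the kernel of the NSE on $\T^3$ with a tempered force if and only if $K$ is a compactum of trivial shape.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $d$, the forces in Theorem \ref{t:real} are concatenations of intervals without forcing and of the forces $f_M$ from one compact family. Concatenating a countable dense set of all such finite strings gives a single force $f_d$ with bounded derivatives of all orders. Every compactum of trivial shape and dimension at most $d$ is then homeomorphic to $\A_g(0)$ for some $g$ in the closure of the time translates of $f_d$ in $C^\infty_{\rm loc}$.
\end{remark}

\section{Open problems}\label{s:open}

Our forces contain longer and longer repetitions of a contracting step and of an expanding step, so the construction does not reach the almost periodic class.

\begin{open}
Which compacta are sections of the pullback attractor of the 2D NSE with an almost periodic force? Which ones are global attractors for a time-independent force?
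\end{open}

In three dimensions, Theorem \ref{t:real} realizes all finite-dimensional compacta of trivial shape by smooth bounded forces, but we have no upper bound on the dimension. Also, Theorem \ref{t:necessary} gives the shape of the sections only in the autonomous case, because the map from the kernel to a section need not be injective without uniqueness.

\begin{open}
Let $n=3$, and let all derivatives of $f$ be bounded. Are the sections $\A_f(t)$ finite-dimensional and of trivial shape?
\end{open}

Both answers are positive if the kernel is bounded in $L^\infty(\R;V)$, by the argument used for $n=2$. Finally, the periodic setting was used in the commutator estimates of Section \ref{s:linear} and in the resonance of Lemma \ref{l:family}. We have not proved a realization theorem for no-slip boundary conditions.

\end{document}
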